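\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Approximation by the top eigenvalues of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Wei proved that every number in $[2\sqrt{d-1},d]$ lies within $O(1/\log\log n)$ of the second eigenvalue of a $d$-regular graph on $n$ vertices. Dong and McKenzie then determined the limit points of the vectors of the top $k$ eigenvalues. We show that these limits can be approached faster than any power of $n$: for $d\ge3$, any numbers $d>\mu_2>\dots>\mu_k>2\sqrt{d-1}$ are approximated simultaneously with error $n^{-\Omega(\log n/\log\log n)}$. If $\mu_k$ exceeds an explicit threshold $\tau_d=2\sqrt{d-1}+O(d^{-1/2})$, which is smaller than $d$ for every $d\geq 3$, the error can be made $e^{-\Omega(n)}$. This is optimal up to the constant in the exponent.
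\end{abstract}

\section{Introduction}

Write $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ for the adjacency eigenvalues of a simple graph $G$ with $n$ vertices, and fix $d\ge3$. Answering a question of Sarnak, Alon and Wei \cite{AW} showed that the limit points of $\lambda_2$ along growing sequences of $d$-regular graphs fill the interval $[2\sqrt{d-1},d]$. They conjectured that the limit points of $(\lambda_1,\dots,\lambda_k)$ fill the simplex
$$B(d,k)=\{(\mu_1,\dots,\mu_k):\ d=\mu_1\ge\mu_2\ge\dots\ge\mu_k\ge2\sqrt{d-1}\},$$
and obtained all its points with $\mu_k\ge2\sqrt{d-1}+1/\sqrt{d-1}$. The conjecture was proved by Dong and McKenzie \cite{DM}. See \cite{Ma,HP} for analogues of the case $k=2$ for arithmetic hyperbolic surfaces.

How well can a given point be approximated using $n$ vertices? For $k=2$, Alon and Wei achieve the error $O(1/\log\log n)$, and $O(1/\log n)$ for those $d,n$ that admit Ramanujan graphs of logarithmic girth. The theorem of Dong and McKenzie is stated without a rate, and we are not aware of better bounds in the literature. We show that throughout the interior of $B(d,k)$ the error can be made smaller than any power of $n$. Let $B_\eps(d,k)$ consist of the points of $B(d,k)$ with $\mu_i-\mu_{i+1}\ge\eps$ for $1\le i<k$ and $\mu_k\ge2\sqrt{d-1}+\eps$.

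\begin{theo}\label{t1}
For all $d\ge3$, $k\ge2$ and $\eps>0$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, $dn$ is even and $(\mu_1,\dots,\mu_k)\in B_\eps(d,k)$, then some connected $d$-regular graph $G$ on $n$ vertices satisfies $\lambda_{k+1}(G)<2\sqrt{d-1}+\eps$ and
$$|\lambda_i(G)-\mu_i|\le n^{-c\log n/\log\log n}\qquad(1\le i\le k).$$
\end{theo}

Outside a short interval next to $2\sqrt{d-1}$ we obtain the optimal rate.

\begin{theo}\label{t2}
For every $d\ge3$ there is an explicit number $\tau_d<d$ with
$$2\sqrt{d-1}\le\tau_d\le2\sqrt{d-1}+\frac{9}{8\sqrt{d-1}}$$
such that for all $k\ge2$ and $\eps>0$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, $dn$ is even, $(\mu_1,\dots,\mu_k)\in B_\eps(d,k)$ and $\mu_k\ge\tau_d+\eps$, then some connected $d$-regular graph $G$ on $n$ vertices satisfies $\lambda_{k+1}(G)<\tau_d+\eps$ and
$$|\lambda_i(G)-\mu_i|\le e^{-cn}\qquad(1\le i\le k).$$
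\end{theo}

The threshold is defined by (\ref{etau}) below; for example, $\tau_3<2.877$. To see that the rate is optimal, let $\mu=a/b\in[-d,d]$ be rational and not an integer, with $b>0$. If $A$ is the adjacency matrix of a $d$-regular graph on $n$ vertices, then $b^n\det(\mu I-A)$ is a nonzero integer. Every eigenvalue is therefore at distance at least $(2db)^{-n}$ from $\mu$. This gives the following.

\begin{coro}
Fix a closed interval of positive length in $(\tau_d,d)$. For large $n$ with $dn$ even, its longest subinterval containing no second eigenvalue of an $n$-vertex $d$-regular graph has length $e^{-\Theta(n)}$.
\end{coro}

As in \cite{AW}, we build one small graph for each $\mu_i$, extend these graphs by trees, and patch them into a large expander. The small graphs are derived from those of \cite{DM}, whose theorem is an input to our proofs. We then attach graphs that adjust an eigenvalue digit by digit, in the spirit of Shearer's caterpillars \cite{Sh}. The main difficulty is that an expander has logarithmic diameter, so the patching creates an error which we can bound only by a power of $n$. For Theorem \ref{t1} we prepare in advance edge swaps whose effects are tiny and accurately known, and use them to square this error repeatedly. For Theorem \ref{t2} we make the error exactly independent of the digits.

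Section 2 contains the constructions common to both proofs. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4. We end with some remarks in Section 5.

\section{The basic constructions}

Put $q=d-1$, $\rho=2\sqrt q$, $m=k-1$, $\eps_0=\eps/10$ and $\Lambda=\{\mu_2,\dots,\mu_k\}$. Fix an integer $L\ge2$ with $2d/L^2\le\eps_0$. Let $\tau=\rho$ in the proof of Theorem \ref{t1} and $\tau=\tau_d$ in that of Theorem \ref{t2}, so that $\Lambda\subset[\tau+\eps,d-\eps]$. Unless stated otherwise, constants depend only on $d,k,\eps$. Matrix norms are operator norms. All graphs have maximum degree at most $d$. For infinite graphs $\lambda_j$ is defined by the min-max formula on $\ell^2$. Recall that every forest has $\lambda_1\le\rho$.

\subsection{Tree extensions and responses}

For a finite graph $H$, let $\wh H$ be the $d$-regular graph obtained by joining each vertex $v$ to the roots of $d-\deg v$ new infinite $q$-ary trees. Its spectrum above $\rho$ consists of finitely many eigenvalues. If $H\subset H'$, then $\lambda_1(\wh H)\le\lambda_1(\wh{H'})$. Indeed, the inclusion extends to a locally bijective map $\wh H\to\wh{H'}$, which is injective on the closed walks at any given vertex.

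We use two known results.

\begin{theo}[Dong and McKenzie \cite{DM}, Theorem 1.3 of the arXiv version]\label{tdm}
For all $\mu\in(\rho,d)$, $\eta>0$ and $g$, there is a finite graph $F$ such that $\wh F$ has girth at least $g$, $|\lambda_1(\wh F)-\mu|<\eta$ and $\lambda_2(\wh F)<\rho+\eta$.
\end{theo}

\begin{theo}[\cite{Fr,Bo}, with \cite{MWW} for the girth]\label{tfr}
For fixed $\eta>0$ and $g$, and all large $n$ with $dn$ even, there is a $d$-regular graph on $n$ vertices with girth at least $g$ and $\lambda_2\le\rho+\eta$.
\end{theo}

For $\nu>\rho$ define $z=z(\nu)\in(0,1/\sqrt q)$ by $\nu=1/z+qz$. Note that $1/z<q$ when $\nu<d$. Let $Q_{xy}(s)$ be the symmetric matrix of the quadratic form
$$\frac{s^2(f_x^2+f_y^2)-2sf_xf_y}{1-s^2},$$
and put $B_H=B_H(\nu)=I+\sum_{xy\in E(H)}Q_{xy}(z)$. Up to a scalar, this is the matrix in the Ihara--Bass formula \cite{Ba}. For $P\subset V(H)$, the \emph{response} $S_H(P)=S_H(P;\nu)$ is the Schur complement of $B_H$ onto $P$. It is defined when the block indexed by $V(H)\setminus P$ is invertible. Schur complements can be taken in stages, and we have the following standard facts.

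\begin{enumerate}
\item[(R1)] The resolvent of the infinite $q$-ary tree at its root is $z$. Hence $B_H$ is $z/(1-z^2)$ times the Schur complement of $\nu I-A_{\wh H}$ onto $V(H)$, and $B_H\succ0$ if and only if $\lambda_1(\wh H)<\nu$. An eigenvector of $\wh H$ with eigenvalue $\nu$ is multiplied by $z$ at each step down an attached tree, and its restriction to $H$ is in the kernel of $B_H$.
\item[(R2)] For a tree $H$, direct multiplication gives $B_H^{-1}=(z^{\dist(x,y)})_{x,y}$. So $S_H(P)$ is the inverse of $(z^{\dist(x,y)})_{x,y\in P}$. In particular a path of length $\ell$ has response $I+Q_{xy}(z^\ell)$ on its ends $x,y$.
\item[(R3)] The matrix $S_H(P)-I$ is additive under edge-disjoint unions of graphs that meet only in vertices of $P$.
\end{enumerate}

The next lemma is a form of the IMS localization formula (see \cite{Si}).

\begin{lemma}\label{lims}
Let $Z$ be a set of vertices of a possibly infinite graph $X$. Suppose that the vertices within distance $L$ of $Z$ induce a graph with $\lambda_1\le\sigma$. Then there is $\chi:V(X)\to[0,1]$, vanishing on $Z$, such that for all $f\in\ell^2$,
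$$\langle f,A_Xf\rangle\le\langle\chi f,A_X\chi f\rangle+\sigma(\|f\|^2-\|\chi f\|^2)+\eps_0\|f\|^2.$$
Consequently $\lambda_j(X)\le\max(\lambda_j(X-Z),\sigma)+\eps_0$ for all $j$.
\end{lemma}
\begin{proof}
Put $\theta_x=\frac{\pi}{2L}\min(\dist(x,Z),L)$, $\chi=\sin\theta$ and $\chi'=\cos\theta$. Then
$$\langle f,A_Xf\rangle-\langle\chi f,A_X\chi f\rangle-\langle\chi'f,A_X\chi'f\rangle=2\sum_{xy\in E(X)}(1-\cos(\theta_x-\theta_y))f_xf_y\le\frac{2d}{L^2}\|f\|^2.$$
Apply the hypothesis to $\chi'f$. The last assertion follows from the min-max formula.
\end{proof}

\subsection{One eigenvalue}

Theorem \ref{tdm} does not compare its error with the effect of a change at a single vertex. We need a version that does.

\begin{lemma}\label{lgad}
Let $\mu\in[\rho+\eps,d-\eps]$, $\alpha\in(0,1)$ and $\eta>0$. There is a finite graph $K$, with a pendant path of length at least $4L$ ending in a leaf $x$, such that
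\begin{enumerate}
\item $\lambda_2(\wh K)\le\rho+2\eps_0$;
\item $\mu-\eps_0<\lambda_1(\wh K-x)\le\lambda_1(\wh K)<\mu$;
\item $|S_K(x;\mu)-\alpha|<\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a constant $C_0\ge10$ such that the edges of any graph can be split into $C_0$ classes, with any two edges of a class at distance more than $2L+1$. Put $\gamma=\eps/(4C_0)$. By Theorem \ref{tdm}, take $F$ of girth at least $g$ with
$$\mu-2\gamma<\lambda_1(\wh F)<\mu-\gamma,\qquad\lambda_2(\wh F)\le\rho+\eps_0.$$
In this proof $o(1)$ refers to $g\to\infty$, with all other parameters fixed.

Let $v$ be the nonnegative unit top eigenvector of $\wh F$. The sum of $(v_x-v_y)^2$ over all edges is $d-\lambda_1(\wh F)>\eps$. So its part over some finite subset $M$ of one class exceeds $4\gamma$. Enlarging $F$ inside $\wh F$, we may assume $M\subset E(F)$. Let $Z$ be the set of ends of the edges of $M$. A \emph{completion} is a graph obtained from $F-M$ by joining some disjoint pairs of vertices of $Z$ by new disjoint paths. The unused vertices of $Z$ are \emph{free}.

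For a completion $H$, apply Lemma \ref{lims} to the set consisting of $Z$ and all vertices of $\wh H$ not in $\wh F$. Its $L$-neighborhood is a forest, so
\begin{equation}\label{erank}
\langle f,A_{\wh H}f\rangle\le(\rho+2\eps_0)\|f\|^2+d\langle\chi f,v\rangle^2.
\end{equation}
In particular $\lambda_2(\wh H)\le\rho+2\eps_0$.

If $w$ is a unit eigenvector of a graph with eigenvalue $\lambda$, then $w_x^2\lambda^{2j}\le(A^{2j})_{xx}\le\sigma^{2j}$, where $\sigma$ is the top eigenvalue of the ball of radius $j$ about $x$. This first gives $\|v\|_\infty=o(1)$. By (\ref{erank}), balls of any fixed radius in $\wh H$ then have top eigenvalue at most $\rho+2\eps_0+o(1)$. Hence the unit top eigenvector of $\wh H$ has entries $o(1)$, uniformly over all completions with $\lambda_1(\wh H)\ge\mu-\eps_0$. Deleting a vertex from such an $\wh H$ lowers $\lambda_1$ by $o(1)$.

Sort $Z$ by the values of $v$, split it into consecutive pairs, and join each pair by an edge. Call this completion $F'$. The sum of $(v_x-v_y)^2$ over the new edges is at most $\|v\|_\infty^2$. Testing with $v$ gives
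$$\lambda_1(\wh{F'})\ge\lambda_1(\wh F)+4\gamma-o(1)>\mu+\gamma.$$
Fix a small $\xi\in(0,\gamma/2)$, to be chosen below, and add the new edges to $F-M$ one at a time, as in the interpolation arguments of \cite{AW}. Initially the top eigenvalue of the extension is below $\mu-\gamma$. If $H'=H+xy$, then $\wh{H'}-x$ is a subgraph of $\wh H$. So the step that crosses $\mu-\xi$ has size $o(1)$, and some completion $H_0\subset F'$ has $\lambda:=\lambda_1(\wh H_0)=\mu-\xi+o(1)$.

Let $w$ be the nonnegative unit top eigenvector of $\wh H_0$, and let $W$ be the sum of $w_x^2$ over the free vertices. We claim that $W\ge c_0$, where $c_0>0$ does not depend on $\xi$ or $g$. The graph $\wh{F'}$ arises from $\wh H_0$ by removing one tree at each free vertex and matching the free vertices. By (R1), the restriction $w'$ of $w$ to $\wh{F'}$ satisfies $\|w'\|^2\ge1-O(W)$ and $\|(A_{\wh{F'}}-\lambda)w'\|^2\le4W$. Since $\lambda$ is at distance at least $\gamma$ from the spectrum of $\wh{F'}$, we get $4W\ge\gamma^2(1-O(W))$, as claimed.

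From now on $\nu=\mu$. Fix $i\ge4L$ so large that the number $\beta$ defined by $1+z^{2i}(\beta-1)=1/\alpha$ exceeds $d/\eps_0$. Then fix $\ell$ so that $s=z^\ell$ is small in terms of $\beta$ and $\eta$. Sort the free vertices of $H_0$ by the values of $w$, and join consecutive pairs by paths of length $\ell$, one pair at a time. This gives completions $H_0,H_1,\dots,H_t$. Put $S_j=S_{H_j}(V(H_0))$. Each step adds a matrix $Q_{xy}(s)$, of norm at most $2s$. Restrict $w$ to $V(H_0)$. Since $B_{H_0}(\lambda)w=0$,
$$w^TS_tw\le O(\xi)+\sum_{\text{pairs }xy}\frac{s(w_x-w_y)^2-s(1-s)(w_x^2+w_y^2)}{1-s^2}\le O(\xi)-\frac{sc_0}2+o(1).$$
Choose $\xi$ so that this is negative. Then $S_0\succ0$, while $S_t\not\succ0$.

When $j<t$ and $S_j\succ0$, let $\beta_j$ be the largest diagonal entry of $S_j^{-1}$ at a free vertex of $H_j$. By (R1),
$$\beta_0\le d\left(\frac1{8\eps_0}+\frac{\|w\|_\infty^2}{\mu-\lambda}\right)<\beta.$$
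Suppose that $S_j\succ0$ and $\beta_j<\beta$. For free $x$ and any $f$ we have $f_x^2\le\beta f^TS_jf$, and therefore $S_{j+1}\succeq(1-4s\beta)S_j\succ0$. It follows that $j+1<t$ and $\beta_{j+1}\le\beta/(1-4s\beta)$. Hence for some $j<t$ we have $S_j\succ0$ and $\beta\le\beta_j\le\beta/(1-4s\beta)$.

Obtain $K$ from $H_j$ by attaching a path of length $i$ at a free vertex attaining $\beta_j$, and let $x$ be its other end. Then $\wh K=\wh H_j$ and $\lambda\le\lambda_1(\wh K)<\mu$, so properties 1 and 2 follow from the above. By (R2) and (R3), $1/S_K(x)=1+z^{2i}(\beta_j-1)$. This gives property 3 when $s$ is small.
\end{proof}

We call $(K,x)$ a \emph{gadget} for $(\mu,\alpha,\eta)$. Properties 2 and 3 are open conditions on $(\mu,\alpha)$. Thus, for fixed $\eta$ and for $\alpha$ in a fixed compact subset of $(0,1)$, all gadgets can be taken from one finite list, in such a way that $\lambda_1(\wh K-x)\le\mu-\gamma_0$ for a constant $\gamma_0\in(0,\eps_0)$. We always do so. If $\mu\in\Lambda$, the spectrum of $\wh K-x$ is then at distance at least $\gamma_0$ from $\Lambda$. In particular $S_K(x;\nu)=O(1)$ for all $\nu\in\Lambda$.

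\subsection{Patching}

For $2\le i\le k$ let $(K_i,x_i)$ be a gadget with $\mu=\mu_i$. An \emph{assembly} is a finite graph $H$ with a set $P\subset V(H)$ such that $H$ contains disjoint copies of the $K_i$, each $K_i$ meets the rest of $H$ only in $x_i$, $V(K_i)\cap P=\{x_i\}$, and $\lambda_k(\wh H)\le\tau+3\eps_0$. The following variant of the patching lemma of \cite{AW} keeps track of responses.

\begin{lemma}\label{lpatch}
There are $c_1,h_0>0$, depending only on $d,k,\eps$ and the list of gadgets, such that the following holds. Let $(H,P)$ be an assembly, let $h\ge h_0$, and let $n$ be large, with $dn$ even and $|V(H)|d^h\le c_1n$. Then $H$ is an induced subgraph of a $d$-regular graph $G$ on $n$ vertices with $\lambda_{k+1}(G)\le\tau+4\eps_0$ and
$$\|S_G(P;\nu)-S_H(P;\nu)\|\le|P|e^{-c_1h}\qquad(\nu\in\Lambda).$$
The edges added to $H$ depend only on $h$, $n$ and the degrees of the vertices of $H$.
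\end{lemma}
\begin{proof}
Let $H'$ be the part of $\wh H$ within distance $h$ of $H$. The number $u=d|V(H')|-2|E(H')|$ is $q$ times the number of vertices at depth $h$. One of $d,q$ is even, so $u$ is even, and so is $d(n-|V(H')|)$. By Theorem \ref{tfr} there is a $d$-regular graph $F$ on $n-|V(H')|$ vertices with girth more than $2L+2$ and $\lambda_2(F)\le\rho+\eps_0$. If $c_1$ is small, we can greedily choose $u/2$ edges of $F$ at mutual distances more than $2L+1$. Delete them, and join each of their ends to one vertex at depth $h$, so that the resulting graph $G$ is $d$-regular.

Let $Z$ be the set of ends of the new edges. Its $L$-neighborhood is a forest, and $G-Z$ is an induced subgraph of the disjoint union of $\wh H$ and $F$. Lemma \ref{lims} gives $\lambda_{k+1}(G)\le\tau+4\eps_0$.

By interlacing, $\wh H-P$ has at most $k-1$ eigenvalues above $\tau+4\eps_0$, and $G-P$ has at most $k$. We can locate them all. For $\wh H-P$ they are the numbers $\lambda_1(\wh K_i-x_i)$. Truncating the corresponding eigenvectors, which come from a finite list, shows that $G-P$ has an eigenvalue within $\gamma_0/2$ of each of these when $h_0$ is large. The remaining one is $\lambda_1(G-P)\ge d-2d|P|/n\ge d-\eps_0$. So both spectra are at distance at least $\gamma_0/2$ from $\Lambda$.

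The series $\frac1y=\frac{y}{4d^2}\sum_{j\ge0}(1-\frac{y^2}{4d^2})^j$ converges geometrically for $\gamma_0/2\le|y|\le2d$. Hence a single polynomial of degree less than $h$ in the adjacency operator approximates both $(\nu-A_{G-P})^{-1}$ and $(\nu-A_{\wh H-P})^{-1}$ within $e^{-\Omega(h)}$. Walks of length less than $h$ from a neighbor of $P$ stay in $H'$. So the entries of the two resolvents at neighbors of $P$ differ by $e^{-\Omega(h)}$. By (R1), the same holds for the entries of the two responses.
\end{proof}

\begin{lemma}\label{lend}
Let $G$ be $d$-regular with $\lambda_{k+1}(G)\le\tau+4\eps_0$, let $P\subset V(G)$, and let $d\delta<\eps_0$. Suppose that for each $\nu\in\Lambda$ the matrix $S_G(P;\nu)$ is within $\delta$ of a singular matrix. Then $G$ is connected and $|\lambda_i(G)-\mu_i|\le d\delta$ for $1\le i\le k$.
\end{lemma}
\begin{proof}
Take a unit vector $f$ on $P$ with $\|S_G(P)f\|\le\delta$, and extend it so that $B_Gf$ vanishes outside $P$. Then $\|f\|\ge1$ and $\|(\nu-A_G)f\|\le d\delta$. So $G$ has an eigenvalue within $d\delta$ of each $\nu\in\Lambda$. Together with $d$ these are $k$ distinct eigenvalues above $\tau+4\eps_0$, and there are no others, even counting multiplicity.
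\end{proof}

\subsection{Tuners}

We consider rooted graphs $(R,o)$ of two types. The \emph{load} of a \emph{plain} one is $y(\nu)=1-S_R(o;\nu)$. A \emph{signed} one has signs $\pm1$ on its edges, and its load is defined by letting $\nu-y(\nu)$ be the Schur complement of $\nu I-A_R$ onto $o$, where $A_R$ is the signed adjacency matrix.

An \emph{$\ell$-tuner} is obtained from a tree of maximum degree $3$, rooted at a leaf, by identifying every other leaf with a vertex of its own cycle of length $\ell$ or $\ell+1$. We require any two vertices of degree different from $2$ to be at distance at least $\ell$.

\begin{lemma}\label{ltun}
Fix one of the two types and a sufficiently large $\ell$. There are $C,r>0$, depending only on $d,k,\eps,\ell$, and numbers $y^*(\nu)\in[r,3/4-r]$ for $\nu\in\Lambda$, with the following property. For every $N\ge1$ and all numbers $y(\nu)$ with $|y(\nu)-y^*(\nu)|\le r$, some $\ell$-tuner on at most $CN$ vertices has load within $2^{-N}$ of $y(\nu)$ for all $\nu\in\Lambda$. In the signed case the underlying graph does not depend on the $y(\nu)$, and all negative edges lie on the cycles.
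\end{lemma}
\begin{proof}
In both cases loads add when roots are identified. Adding a new root adjacent to the old one changes the load $y$ to
$$\varphi(y)=\frac{z^2y}{1-(1-z^2)y}\quad\text{(plain)},\qquad\varphi(y)=\frac1{\nu-y}\quad\text{(signed)}.$$
Define $\omega\in(0,\sqrt2-1)$ by $\omega+1/\omega=\nu$. Let $(y_0,y_1,t)$ be $(0,1,z^2)$ in the plain case and $(\omega,1/\omega,\omega^2)$ in the signed case. Then
\begin{equation}\label{emob}
\frac{\varphi(y)-y_0}{y_1-\varphi(y)}=t\,\frac{y-y_0}{y_1-y}.
\end{equation}
Put $\mathcal I=[y_0-1/4,y_0+1/4]$, and note that $\mathcal I+\mathcal I\subset(-\infty,y_1-1/2]$. By (\ref{emob}), for large $\ell$ the iterate $\Phi=\varphi^{\ell}$ maps $\mathcal I+\mathcal I$ into $[y_0-1/8,y_0+1/8]$, with $\kappa\le\Phi'\le1/2$ for some $\kappa=\kappa(\ell)>0$. Let $R*R'$ be obtained by identifying the roots of $R,R'$ and attaching there a path of length $\ell$, whose other end is the new root. Its load is $\Phi(y+y')$.

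We use two kinds of rooted cycles. In the plain case they have lengths $j=\ell,\ell+1$ and loads $2z^j/(1+z^j)$. In the signed case both have length $\ell$, with no negative edge or with one. Their loads are $2\Gamma_{11}\pm2\Gamma_{1,\ell-1}$, where $\Gamma$ is the resolvent of the path on $\ell-1$ vertices. In either case the two loads are distinct and tend to $2y_0$ as $\ell$ grows. By (\ref{emob}), attaching a stem of length $j$ turns them into $y_0+t^j(\beta_1+o(1))$ and $y_0+t^j(\beta_2+o(1))$, where $\beta_1\ne\beta_2$ and $j\to\infty$.

Fix a large $M$. For each $0\le i<m$ take $M$ cycles with stems of length $j+i$, of which $n_i$ are of the second kind. Add cycles of the first kind with stems of length $j$ until the total number is a power of two. Combine them all by $*$ along a complete binary tree, and call the result a \emph{letter}. Its load is a smooth function of the loads of the pieces. At $(y_0,\dots,y_0)$ the partial derivatives of this function are equal and positive. So, as $j\to\infty$, the load of the letter is
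$$\bar y+\beta t^j\Big(\sum_{i=0}^{m-1}n_it^i+o(1)\Big),$$
where $\bar y$ and $\beta\ne0$ do not depend on the $n_i$.

The numbers $t(\nu)$, $\nu\in\Lambda$, are separated, so the Vandermonde matrix $(t(\nu)^i)$ has bounded inverse. It therefore maps $[0,M]^m$ onto a set containing a cube of side $\Omega(M)$. Rounding the $n_i$ to integers changes each coordinate of the image by at most $m$. Choose $M$ large in terms of $\kappa$, and then $j$ large. We obtain a box
$$\prod_{\nu\in\Lambda}[b(\nu)-r(\nu),\,b(\nu)+r(\nu)],\qquad0<r(\nu)\le1/8,$$
with each side contained in the corresponding $\mathcal I$, such that every point of the box is within $\kappa r(\nu)$, in each coordinate $\nu$, of the load of one letter. All these estimates are uniform over the compact family of admissible sets $\Lambda$.

Let $y^*\in[y_0-1/8,y_0+1/8]$ be the fixed point of $y\mapsto\Phi(b+y)$, and let $\mathcal B$ be the box with center $y^*$ and half-sides $\kappa r(\nu)$. Since $\Phi'\ge\kappa$, every $y\in\mathcal B$ equals $\Phi(b'+y^*)$ for some $b'$ in the first box. Approximating $b'$ by the load $a$ of a letter, we get $y=\Phi(a+y')$ with $y'\in\mathcal B$. Repeat this $N$ times to obtain letters $R_1,\dots,R_N$, and let $R_{N+1}$ be any letter. Since $\Phi'\le1/2$, the load of $R_1*(R_2*\cdots*(R_N*R_{N+1}))$ is within $2^{-N}$ of $y$.

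Take $r=\kappa\min_\nu r(\nu)$. All the loads constructed are positive, so $y^*-r\ge0$. Also $y^*+r\le y_0+1/4<3/4$. In the signed case all letters have the same underlying graph.
\end{proof}

\section{Superpolynomial approximation}

In this section $\tau=\rho$ and tuners are plain. Fix a large $\ell\ge4L$, and take $y^*$ and $r$ from Lemma \ref{ltun}.

\subsection{Prescribing a response matrix}

Let $P$ be a set of size $p$. A \emph{pair} is a subset $e\subset P$ of size one or two, and $a_e$ is its indicator vector. The matrices $a_ea_e^T$ form a basis of the symmetric matrices on $P$. The coefficients of a matrix $X$ in this basis, which we call its \emph{coordinates}, have absolute value at most $p\|X\|$. Also $\sum_ea_ea_e^T=(p-1)I+\mathbf1\mathbf1^T$.

Put $t=20\lceil\log_2p\rceil$. Fix a tree of maximum degree $3$ whose root has degree one, whose $p$ other leaves are at depth $t$, and which branches only at depths at most $t/2$. For each $x\in P$ take a copy $\mathcal T_x$ rooted at $x$, and label its other leaves by the pairs containing $x$. Identify leaves with the same label $e$, and identify the resulting vertex with the root of a tuner $R_e$. We call this graph a \emph{network} on $P$. It has maximum degree $3$.

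\begin{lemma}\label{lnet}
There is a constant $C_1$ such that for all large $p$ there are matrices $W^*(\nu)$, each a linear combination of $I$ and $\mathbf1\mathbf1^T$ of norm at most $1/p$, with the following property. Let $W(\nu)$, $\nu\in\Lambda$, be symmetric with $\|W-W^*\|\le p^{-C_1}$, and let $N$ be large. Then some network with $O(p^2(N+\log p))$ vertices has response $I+W(\nu)+O(2^{-N})$ on $P$ for all $\nu\in\Lambda$.
\end{lemma}
\begin{proof}
Fix $\nu$ and put $s=z^t$, so that $p^{-O(1)}\le s\le p^{-10}$. By (R2), the response of $\mathcal T_x$ on its root and leaves is $(I+E)^{-1}=I-E+O(p^2s^2)$. Here $E$ has zero diagonal, its root-to-leaf entries equal $s$, and its other entries lie in $[0,s]$.

Regard the loads $y_e\in[y^*-r,y^*+r]$ of the tuners as real variables. By (R3), the response on $P$ together with the labeled vertices has diagonal blocks $\kappa_0I$ and $\diag(1-y_e)+O(p^2s)$, where $\kappa_0=1+O(p^2s^2)$. Its off-diagonal block is $-s\mathcal M+O(p^3s^2)$, where $\mathcal M$ has columns $a_e$. Put $\xi_e=1/(1-y_e)$. Eliminating the labeled vertices gives
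$$\kappa_0I-s^2\sum_e\xi_ea_ea_e^T+O(p^4s^3)=\kappa_0I-s^2\sum_e(\xi_e+g_e(\xi))a_ea_e^T,$$
where the $g_e$ are continuous and $|g_e|=O(p^5s)$.

Each $\xi_e$ ranges over an interval $[\xi^*-r',\xi^*+r']$ with $r'\ge r$. If $|\xi'_e-\xi^*|\le r/2$ for all $e$, then $\xi\mapsto\xi'-g(\xi)$ maps the product of these intervals to itself. By Brouwer's theorem, $\xi+g(\xi)=\xi'$ has a solution. So with $W^*=(\kappa_0-1)I-s^2\xi^*\sum_ea_ea_e^T$, every $I+W$ with $\|W-W^*\|\le s^2r/(2p)$ is attained. Do this for each $\nu$, and use Lemma \ref{ltun} to realize the loads within $2^{-N}$. This changes the response by $O(2^{-N})$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

For $2\le i\le k$ take a gadget $(K_i,x_i)$ for $(\mu_i,y^*(\mu_i),r/2)$, and write $\alpha_i(\nu)=S_{K_i}(x_i;\nu)$. This determines the constant $c_1$ of Lemma \ref{lpatch}.

Put $N=\lceil\log^2n\rceil$ and $P_0=\{x_2,\dots,x_k\}$. Obtain $P_{j+1}$ from $P_j$ by adding a \emph{quadruple} of four new vertices for each triple $l=(\nu,e,i)$, where $\nu\in\Lambda$, $e$ is a pair in $P_j$ and $0\le i<N$. Then $2N|P_j|^2\le|P_{j+1}|\le5mN|P_j|^2$. For a small constant $c_2>0$, let $J$ be maximal with $|P_J|\le n^{c_2}$, and put $P=P_J$ and $p=|P|$. The recursion gives
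\begin{equation}\label{eJ}
2^J=\Theta(\log n/\log\log n),\qquad N\le p\le n^{c_2}.
\end{equation}
Each quadruple $\{1,2,3,4\}$ initially carries the edges $12,34$. To \emph{swap} it is to replace them by $13,24$.

Let $H$ be the union of the gadgets, these matchings, a network on $P$, and one more tuner rooted at each $x_i$. The vertices of $P$ have degree at most $3$. We check that $(H,P)$ is an assembly, whichever quadruples are swapped. Let $Z$ consist of the midpoints of the pendant paths of the gadgets, the midpoints of the last $t/2$ edges of each root-to-leaf path in each $\mathcal T_x$, and, on each cycle of each tuner, a vertex farthest from the point of attachment. The $L$-neighborhood of $Z$ in $\wh H$ is a forest. The graph $\wh H-Z$ is a disjoint union of a forest and one subgraph of each $\wh K_i$. So $\lambda_k(\wh H)\le\rho+3\eps_0$ by Lemma \ref{lims}.

For numbers $y_i(\nu)\in[y^*-r,y^*+r]$ consider the ideal response
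$$T^*_J=I+W^*+\sum_{xy}Q_{xy}(z)+\sum_{i=2}^k(\alpha_i-1-y_i)\,a_{\{x_i\}}a_{\{x_i\}}^T,$$
where $xy$ runs over the initial matching edges. Let $T^*_j$ be its Schur complement onto $P_j$. Uniformly in $j$, the matrix $T^*_j$ is within $O(1/p)$ of the block diagonal matrix with entries $\alpha_i-y_i$ on $P_0$ and blocks $I+Q_{xy}(z)$ on the matching edges in $P_j$. The difference does not depend on the $y_i$.

We choose the $y_i$ so that $T^*_0(\nu)$ is singular for every $\nu\in\Lambda$. Let $\nu=\mu_i$. For each $i'\ne i$ choose $y_{i'}(\nu)$ with $|\alpha_{i'}(\nu)-y_{i'}(\nu)|\ge r$. The Schur complement onto $x_i$ is then $\alpha_i(\nu)-y_i(\nu)+O(1/p)$, with the last term independent of $y_i(\nu)$. It vanishes for an allowed value of $y_i(\nu)$, because $|\alpha_i(\mu_i)-y^*(\mu_i)|<r/2$.

Call a $d$-regular graph on $n$ vertices containing $P$ \emph{good} if each quadruple induces one of its two matchings, and $\lambda_{k+1}\le\rho+4\eps_0$ holds for every choice of these matchings. Put
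$$r_j=jp^{-C_1-1},\qquad\delta_J=n^{-c_1/(4\log d)},\qquad\delta_j=p^7\delta_{j+1}^2.$$
Take $c_2$ so small that $\delta_J\le p^{-2C_1-14}$. Since $p^7\delta_j=(p^7\delta_J)^{2^{J-j}}$, we have $\delta_0\le\delta_j\le\delta_J$, and by (\ref{eJ}),
\begin{equation}\label{edelta}
\log(1/\delta_0)=\Theta(\log^2n/\log\log n).
\end{equation}

\begin{claim}\label{csq}
Let $0\le j\le J$, and let $T(\nu)$, $\nu\in\Lambda$, be symmetric matrices on $P_j$ with $\|T-T^*_j\|\le r_j$. Then there is a good graph $G$, in which no quadruple of $P_j$ is swapped, such that $\|S_G(P_j;\nu)-T(\nu)\|\le\delta_j$ for all $\nu\in\Lambda$.
\end{claim}
\begin{proof}
We use downward induction. For $j=J$, take the network of Lemma \ref{lnet} for $W=W^*+T-T^*_J$, and tuners whose loads are within $2^{-N}$ of the $y_i$. Then $S_H(P)=T+O(2^{-N})$ and $|V(H)|=O(p^3)$. Apply Lemma \ref{lpatch} with $h=\lfloor\frac12\log_dn\rfloor$. If $c_2$ is small, its hypothesis holds and the total error is at most $\delta_J$. Swaps preserve degrees, so the graph obtained is good.

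Now assume the claim for $j+1$. Put $\delta=\delta_{j+1}$ and $\Delta_i=(3/4)^ip^2\delta$. Below, $l$ runs over the quadruples of $P_{j+1}\setminus P_j$. Let $u_l$ be the vector $(1,1,-1,-1)/2$ on quadruple $l$.

Since $W^*$ is a combination of $I$ and $\mathbf1\mathbf1^T$, the vectors supported on one quadruple with sum zero form an invariant subspace of $T^*_J$. The matrix $T^*_{j+1}$ acts on this subspace in the same way. A swap adds to the response the matrix $Q_{13}+Q_{24}-Q_{12}-Q_{34}$, evaluated at $z$, which preserves this subspace and vanishes on its orthogonal complement. The vector $u_l$ is an eigenvector both before and after the swap, with respective eigenvalues
$$\beta_+=\frac1{1+z}+O(1/p),\qquad\beta_-=\frac1{1-z}+O(1/p).$$
Thus $1/\beta_+-1/\beta_-=2z+O(1/p)$ is bounded below by a positive constant.

For $l=(\nu,e,i)$ define vectors $b_l(\nu')$ on $P_j$ as follows. If $\nu'\ne\nu$, then $b_l(\nu')=0$. The vector $b_l(\nu)$ is a multiple of $a_e$ with
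$$(1/\beta_+-1/\beta_-)\,b_lb_l^T=3\Delta_ia_ea_e^T.$$
For each $\nu$ define
$$Y=T-T^*_j+\sum_l\frac{b_lb_l^T}{\beta_+}-4\Delta_0\sum_{e\subset P_j}a_ea_e^T,\qquad
\widetilde T=T^*_{j+1}+Y+\sum_l(b_lu_l^T+u_lb_l^T),$$
where $Y$ and the $b_l$ are extended by zeros. There are at most $p$ quadruples, so $\|\widetilde T-T^*_{j+1}\|\le r_j+O(p^2\sqrt\delta)\le r_{j+1}$. By induction there is a good graph $G$, with no quadruple of $P_{j+1}$ swapped, such that $S_G(P_{j+1})=\widetilde T+E$ and $\|E\|\le\delta$.

Let $G_\Sigma$ be obtained by swapping a set $\Sigma$ of the quadruples $l$. Swaps change only edges inside $P_{j+1}$. Hence $S_{G_\Sigma}(P_{j+1})=\widetilde T_\Sigma+E$ with the same $E$, where $\widetilde T_\Sigma$ is $\widetilde T$ plus the matrices of the swaps. Write $\beta_l=\beta_-$ for $l\in\Sigma$ and $\beta_l=\beta_+$ otherwise. Let $U_\Sigma$ be the map that extends a vector on $P_j$ to the vector on $P_{j+1}$ whose image under $\widetilde T_\Sigma$ vanishes outside $P_j$. Let $U$ be the corresponding map for $T^*_{j+1}$. By the invariance noted above,
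$$U_\Sigma=U-\sum_lu_lb_l^T/\beta_l,$$
and the Schur complement of $\widetilde T_\Sigma$ onto $P_j$ is $T^*_j+Y-\sum_lb_lb_l^T/\beta_l$. The eliminated block has bounded inverse, and $\|U_\Sigma\|=O(1)$. Expanding the Schur complement to first order in $E$ therefore gives, for each $\nu$,
\begin{equation}\label{edef}
T-S_{G_\Sigma}(P_j)=\sum_{e\subset P_j}\Big(4\Delta_0-\sum_{i:\,(\nu,e,i)\in\Sigma}3\Delta_i\Big)a_ea_e^T-U_\Sigma^TEU_\Sigma+O(\delta^2).
\end{equation}

Starting from $\Sigma=\emptyset$, we build $\Sigma$ in rounds $i=0,1,\dots$. We maintain that before round $i$ all coordinates of the matrices (\ref{edef}) lie in $[\Delta_i,7\Delta_i]$. Initially they are $4\Delta_0+O(p\delta)$, as required. In round $i$, add $(\nu,e,i)$ to $\Sigma$ whenever the coordinate indexed by $\nu$ and $e$ is at least $4\Delta_i$. The change in the first term of (\ref{edef}) moves all coordinates into $[\Delta_i,4\Delta_i]$. The map $U_\Sigma$ changes by $O(p\sqrt{\Delta_i})$, so the other two terms change each coordinate by
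$$O(p^2\delta\sqrt{\Delta_i}+p\delta^2).$$
This is at most $\Delta_i/4$ as long as $\Delta_i\ge p^5\delta^2$. In that case the new coordinates lie in $[\Delta_{i+1},7\Delta_{i+1}]$.

Stop at the first $i$ with $\Delta_i<p^5\delta^2$. By (\ref{edelta}) we have $i\le4\log(1/\delta)<N$, so there are enough quadruples. The matrices (\ref{edef}) now have norm at most $14p\Delta_i\le p^7\delta^2=\delta_j$.
\end{proof}

Apply Claim \ref{csq} with $j=0$ and $T=T^*_0$. By Lemma \ref{lend}, the resulting graph is connected and satisfies $|\lambda_i(G)-\mu_i|\le d\delta_0$ for all $i\le k$. In view of (\ref{edelta}), this proves Theorem \ref{t1}. \qed

\section{Exponential approximation}

For $\nu>\rho$ put $s=s(\nu)=2z/(1+z^2)\in(0,1)$. Define $\tau_d$ to be the infimum of all $\nu>\rho$ satisfying
\begin{equation}\label{etau}
\nu>\Big(d-\frac94\Big)s+\frac34\sqrt{s^2+8}.
\end{equation}
The right side decreases with $\nu$, so (\ref{etau}) holds for all $\nu>\tau_d$. The right side is less than $d$ because $s<1$, and hence $\tau_d<d$. We can rewrite (\ref{etau}) as
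$$\nu-(d-2)s>\frac{3\sqrt{s^2+8}-s}4.$$
Here the left side is at least $\nu-2qz=\sqrt{\nu^2-4q}$. The right side is convex in $s$, and so is at most $3/\sqrt2$ on $[0,1]$. Thus $\tau_d\le\sqrt{4q+9/2}\le\rho+9/(8\sqrt q)$. From now on $\tau=\tau_d$.

\subsection{Doubling a signed tuner}

Let $(R,o)$ be a signed tuner. Its \emph{double} $D$ is defined as follows. Take the $2$-lift given by the signs \cite{BL}: each vertex $v$ has two copies $v^+,v^-$, a positive edge $uv$ gives the edges $u^\pm v^\pm$, and a negative one gives $u^\pm v^\mp$. Then, for each $v\ne o$, add $d-\deg_Rv$ new vertices, each adjacent to both $v^+$ and $v^-$.

A function is \emph{odd} if $f(v^+)=-f(v^-)$ for all $v$ and it vanishes elsewhere. The vertices $v^\pm$ with $v\ne o$ have full degree $d$, and the values of an odd function cancel at their common neighbors. So odd functions interact with any larger graph only through $o^\pm$. Cancellation of this kind was used in \cite{GS,AGS} to construct localized eigenvectors. Here it will hide the signs from the rest of the graph.

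\begin{lemma}\label{ldouble}
If $\ell$ is sufficiently large, the double of every signed $\ell$-tuner satisfies $\lambda_1(\wh D)\le\tau_d+\eps_0$.
\end{lemma}
\begin{proof}
Let $\nu=\tau_d+\eps_0$, $a=\nu-(d-2)s$ and $w=(s+\sqrt{s^2+8})/4<1$. Then (\ref{etau}) says that $a>3w-s=w+1/w$. Fix a large $M$ and let $\ell>2M+1$. For $v\in V(R)$ put $g(v)=w^j+w^{2M-j}$, where $j$ is the minimum of $M$ and the distance from $v$ to the vertices of degree $3$. We claim that
\begin{equation}\label{esuper}
\sum_{u\sim v}g(u)+(d-\deg_Rv)s\,g(v)\le\nu g(v).
\end{equation}
At a vertex of degree $2$ the sum is at most $(w+1/w)g(v)\le ag(v)$. At a vertex of degree $3$ we need $3(w+w^{2M-1})\le(a+s)(1+w^{2M})$, which holds for large $M$. At the root we need $1\le a-s$, which holds since $a>2$.

Give $v^\pm$ the value $g(v)$, give the vertices added for $v$ the value $sg(v)$, and multiply by $z$ at each step down an attached tree. This defines a positive function $f$ on $\wh D$. We have $Af\le\nu f$ at the vertices $v^\pm$, by (\ref{esuper}) and $z\le s$. Equality holds in the trees. It also holds at the added vertices, since $2+(d-2)zs=\nu s$. The Schur test gives $\lambda_1(\wh D)\le\nu$.
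\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Fix $\ell$ large enough for Lemma \ref{ldouble} and for the signed case of Lemma \ref{ltun}, and take $y^*,r$ from the latter. Let $N=\lfloor c_3n\rfloor$. The constant $c_3>0$ will be chosen last, and no other constant depends on it. All tuners below have the underlying graph supplied by Lemma \ref{ltun} for this $N$.

Let $\nu\in\Lambda$, and let $D$ be the double of a tuner with load $y$. The matrix $B_D$ preserves the odd functions and their orthogonal complement, and on the complement it does not depend on the signs. On odd functions it acts as $\frac z{1-z^2}(\nu I-A_R)$, except that the diagonal entry at the root is $1/(1-z^2)$. So the response of $D$ on $\{o^+,o^-\}$ has eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues
$$\phi\qquad\text{and}\qquad\psi(y)=\frac{1-zy}{1-z^2},$$
where $\phi=\phi(\nu)$ does not depend on the signs. Denote this matrix by $M(y)$; the formula defines it for all real $y\in[y^*-r,y^*+r]$. By Lemma \ref{ldouble} and (R1), $\phi$ lies between two positive constants. The same is clear for $\psi$.

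The diagonal entries of $M(y)^{-1}$ equal $\Gamma(y)=\frac12(1/\phi+1/\psi(y))$. This function is bounded, and its derivative is bounded below by a positive constant. If $y$ is the load of an actual tuner, then $\Gamma(y)\ge1$. Indeed, by (R1) it is $(1-z^2)/z$ times $\sum_j\nu^{-j-1}(A_{\wh D}^j)_{o^+o^+}$, and the corresponding quantity for the $d$-regular tree is $1$. Some actual load is at most $y^*-r/2$. Therefore $1-1/\Gamma(y^*)$ lies in a fixed compact subset of $(0,1)$.

Let $\alpha_i^*$ be the value of $1-1/\Gamma(y^*)$ at $\nu=\mu_i$. For a small constant $\eta>0$ take a gadget $(K_i,x_i)$ for $(\mu_i,\alpha_i^*,\eta)$, and put $\alpha_i(\nu)=S_{K_i}(x_i;\nu)$. For $2\le i\le k$ take a double $D_i$, whose signs are not yet specified, and identify $o_i^+$ with $x_i$. Let $H$ be the union of these graphs and let $P=\{o_i^\pm:2\le i\le k\}$. Apply Lemma \ref{lims} to the midpoints of the pendant paths of the gadgets. Together with Lemma \ref{ldouble}, it shows that $(H,P)$ is an assembly for every choice of signs.

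Apply Lemma \ref{lpatch} with a large constant $h$. Since $|V(H)|=O(N)$, this is possible when $c_3$ is small in terms of $h$. The added edges do not depend on the signs. If $y_i(\nu)$ is the load of the $i$-th tuner, then
\begin{equation}\label{eexact}
S_G(P;\nu)=\bigoplus_{i=2}^k\Big(M(y_i(\nu))-\diag(1-\alpha_i(\nu),0)\Big)+E(\nu),\qquad\|E(\nu)\|\le2me^{-c_1h}.
\end{equation}
The key point is that \emph{$E(\nu)$ does not depend on the signs}. In both $B_G$ and $B_H$, the block outside $P$ splits into a part acting on the odd functions of the graphs $D_i-P$ and a part acting on their orthogonal complement. The first part makes the same contribution to $S_G(P)$ and to $S_H(P)$. The second part, and the rows indexed by $P$, do not involve the signs.

We may therefore regard the right side of (\ref{eexact}) as a function of real variables $y_i(\nu)\in[y^*-r,y^*+r]$, with $E$ fixed. Its blocks have bounded entries, and the $i$-th block has determinant
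$$\phi\,\psi(y_i)\big(1-(1-\alpha_i)\Gamma(y_i)\big).$$
Fix $\nu=\mu_i$. The two values $\Gamma(y^*\pm r)$ are bounded and differ by at least a positive constant. So for each $j\ne i$ we can choose $y_j(\nu)\in\{y^*-r,y^*+r\}$ making the determinant of block $j$ bounded away from zero. If $\eta$ is small, the determinant of block $i$ has opposite signs at $y_i(\nu)=y^*\pm r$, and is bounded away from zero at both. For large $h$, the determinant of the whole right side of (\ref{eexact}) then also has opposite signs at these two points. Hence it vanishes for some $y_i(\nu)$ between them.

Doing this for every $\nu\in\Lambda$ specifies all the numbers $y_i(\nu)$. By Lemma \ref{ltun}, choose the signs of the $i$-th tuner so that its load is within $2^{-N}$ of $y_i(\nu)$ for all $\nu$. Each $S_G(P;\nu)$ is then within $O(2^{-N})$ of a singular matrix. By Lemma \ref{lend}, $G$ is connected and $|\lambda_i(G)-\mu_i|=O(2^{-N})=e^{-\Omega(n)}$ for all $i\le k$. This proves Theorem \ref{t2}. \qed

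\section{Remarks}

\begin{itemize}
\item We do not know whether the exponential rate holds when $2\sqrt{d-1}<\mu_k\le\tau_d$. The threshold enters the proof only through Lemma \ref{ldouble}, which prevents the doubles from creating unwanted eigenvalues.

\item The bound of \cite{AW} is uniform on the closed interval $[2\sqrt{d-1},d]$, whereas ours are uniform on compact subsets of the interior. Some restriction of this kind is necessary. A connected $d$-regular graph on $n$ vertices has $\lambda_2\le d-1/n^2$, so no second eigenvalue is closer than $1/(2n^2)$ to $d-1/(2n^2)$.

\item Our theorems give no rate when $\mu_k=2\sqrt{d-1}$ or when two of the $\mu_i$ coincide. It would be interesting to determine the correct rates on these parts of the boundary of $B(d,k)$.
\end{itemize}

\end{document}
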